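\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\hyp}{\mathbb H}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Signatures, Stokes' theorem, and largest hyperbolic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abbott and Rasmussen showed that seven families of groups, among them most
mapping class groups and several kinds of 3-manifold groups, have no largest
cobounded action on a hyperbolic space. We give a short proof of the whole
theorem. It uses no projection complexes, no Dehn filling, and no
classification of quasi-parabolic actions. The quasimorphisms it needs are
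written down directly: they are integrals of 1-forms for 3-manifold groups,
and signature defects of finite covers for mapping class groups.
\end{abstract}

\section{Introduction}

A group usually acts on many Gromov hyperbolic spaces, and each action records
only part of its geometry. Abbott, Balasubramanya and Osin \cite{abo} arranged
the cobounded actions of a group $G$ into a poset $\mathcal H(G)$, in which an
action lies above those obtained from it by collapsing. A \emph{largest
hyperbolic action} is one that lies above all the others. The action of a
hyperbolic group on its Cayley graph is an example. The aim of this paper is a
simple proof of the following theorem.

\begin{thm}[Abbott--Rasmussen {\cite[Theorem~1.1]{ar}}]\label{main}
None of the following groups has a largest hyperbolic action:
\begin{itemize}
\item mapping class groups of orientable surfaces of finite type, other than
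spheres with at most four punctures and tori with at most one;
\item right-angled Artin groups that are not free;
\item fundamental groups of flip graph manifolds with two or more JSJ pieces;
\item fundamental groups of cusped hyperbolic 3-manifolds of finite volume;
\item fundamental groups of torus bundles with Anosov monodromy;
\item Baumslag--Solitar groups;
\item finitely generated solvable groups whose abelianization has rank at
least two.
\end{itemize}
\end{thm}

Our argument for graph manifolds also allows a single piece glued to itself.
Abbott, Nguyen and Rasmussen \cite{anr} ask about one-piece graph manifolds,
and Theorem~\ref{graph} answers their question when the piece is a product.

\subsection{About the proofs}

From now on, an \emph{action} of $G$ means a cobounded isometric action on a
geodesic hyperbolic space. Every case of Theorem~\ref{main} comes from the
next lemma, in which $t^+$ and $t^-$ are the attracting and repelling points of
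a loxodromic element $t$.

\begin{lem}\label{mainlem}
A group $G$ has no largest hyperbolic action if one of the following holds.
\begin{enumerate}[\upshape(A)]
\item Two elements $a,t$ generate a solvable subgroup. In one action $a$ is
loxodromic, and in another $a$ is elliptic and $t$ is loxodromic.
\item Some non-zero powers of $a$ and $tat^{-1}$ commute, and $a$ is
non-elliptic in some action. There are two actions with $t$ loxodromic such
that $a$ moves $t^+$ in one and moves $t^-$ in the other.
\item $G$ has an action on an unbounded connected hyperbolic graph, and each
vertex $v$ is fixed by an element $a_v$ which is loxodromic in some other
action. Moreover $a_{gv}=ga_vg^{-1}$ for all $g\in G$, and $a_v$ commutes with
$a_w$ whenever $v$ and $w$ are adjacent.
\end{enumerate}
\end{lem}

Part (A) is essentially \cite[Lemma~1.4]{ar} together with the argument given
there for solvable groups. Part (B) streamlines the arguments of \cite{ar} for
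Baumslag--Solitar groups, and we apply it to the same affine and tree actions.
It also settles the Anosov case in a few lines, so we do not need (or reprove)
the full description of that poset in \cite{ar}. Part (C) uses the familiar
device of propagating fixed points along a commutation graph; see for instance
\cite[Proposition~7.9]{sun}.

The substantial cases are the remaining three.

\emph{Mapping class groups.} We need a quasimorphism that is non-zero on Dehn
twists. Abbott and Rasmussen take theirs from \cite{bbfscl}, which rests on
subsurface projections and the quasi-trees of metric spaces of \cite{bbf}, and
they treat the five-punctured sphere separately. For closed surfaces one could
instead combine Bavard duality \cite{bavard} with the results of
Endo--Kotschick \cite{ek} and Korkmaz \cite{korkmaz}, which rest on
Seiberg--Witten theory. We use the signature defect of the mod $2$ homology
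cover, and one computation with a chain of spheres serves for all surfaces.
Signature quasimorphisms go back to Meyer \cite{meyer} and Gambaudo--Ghys
\cite{gg}. The closest constructions to ours are those of
Cochran--Harvey--Horn \cite{chh}, who use $\rho$-invariants for surfaces with
boundary, of Calegari--Monden--Sato \cite{cms}, who use cyclic covers of
punctured spheres, and of Kasagawa \cite{kasagawa}, who uses $\Z/2$-twisted
coefficients on closed surfaces. We do not know of an earlier proof by this
method that works for every Dehn twist on every surface.

\emph{Graph manifolds.} The proof in \cite{ar}, like its generalization in
\cite{anr}, verifies the projection axioms and builds quasi-trees of spaces.
When the underlying graph has loops, it then extracts quasimorphisms on a
subgroup of index two and extends them. We integrate a 1-form along a version
of Sisto's special paths \cite{sisto}. The defect is controlled by the area of
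one hyperbolic hexagon.

\emph{Cusped manifolds.} The proof in \cite{ar} uses Thurston's Dehn surgery
theorem. We integrate a 1-form supported in a cusp along geodesics. Here and in
the previous case, the idea of obtaining quasimorphisms from Stokes' theorem is
due to Barge and Ghys \cite{bg}.

Beyond textbook material, we use only the facts listed in
Section~\ref{background} and the theorem of Masur and Minsky that the curve
graph is hyperbolic and unbounded. No result of \cite{ar} is assumed.

\subsection{Organization}

Section~\ref{background} collects the background. Section~\ref{first} proves
Lemma~\ref{mainlem} and deals with right-angled Artin, solvable and
Baumslag--Solitar groups. Sections~\ref{mcg}--\ref{anosov} treat mapping class
groups, graph manifolds, cusped manifolds and Anosov mapping tori. None of
these four sections depends on another.

\section{Background}\label{background}

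\subsection{Isometries of hyperbolic spaces}

An isometry $g$ of a hyperbolic space $X$ is \emph{elliptic} if its orbits are
bounded, \emph{loxodromic} if they are quasigeodesics, and \emph{parabolic} in
the remaining case. Non-zero powers of $g$ have the same type as $g$. Write
$\Fix(g)$ for its fixed set in $\partial X$. We use four standard facts; see
\cite{gromov} and \cite[Section~3]{ccmt}.
\begin{enumerate}[(H1)]
\item Two quasigeodesic rays have the same endpoint if and only if their
Hausdorff distance is finite.
\item $\Fix(g)$ is one point if $g$ is parabolic, and is $\{g^+,g^-\}$ if $g$
is loxodromic.
\item Two loxodromic isometries with no common fixed point have powers that
generate a free group of rank two.
\item A cobounded action on an unbounded hyperbolic space has a loxodromic
element.
\end{enumerate}

\begin{lem}\label{fix}
Let $g$ and $h$ be non-elliptic. Every finite $h$-invariant subset of
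$\partial X$ lies in $\Fix(h)$. If some non-zero powers of $g$ and $h$ commute,
then $\Fix(g)=\Fix(h)$.
\end{lem}

\begin{proof}
By (H2), $\Fix(h^k)=\Fix(h)$ for $k\neq0$, which gives the first claim. The
second follows, since commuting isometries preserve each other's fixed sets.
\end{proof}

\subsection{Hyperbolic structures}

For two actions of $G$, write $X\preceq Z$ if there is a coarsely equivariant,
coarsely Lipschitz map $Z\to X$. The poset $\mathcal H(G)$ is obtained from
this preorder by identifying actions that dominate each other \cite{abo}. If
$X\preceq Z$, $x\in X$ and $z\in Z$, then there is a constant $K$ with
\begin{equation}\label{dom}
d_X(gx,hx)\leq K\,d_Z(gz,hz)+K\qquad\text{for all }g,h\in G.
\end{equation}
In particular, an element that is loxodromic (respectively, non-elliptic) on
$X$ is loxodromic (respectively, non-elliptic) on $Z$.

\subsection{Quasimorphisms}

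Let $\epsilon\colon G\to\{\pm1\}$ be a homomorphism. A function
$q\colon G\to\R$ is a \emph{twisted quasimorphism} if, for some constant $C$,
\[
|q(gh)-q(g)-\epsilon(g)q(h)|\leq C\qquad\text{for all }g,h\in G.
\]
It is a \emph{quasimorphism} if $\epsilon$ is trivial. (The twist is needed
only for non-orientable cusped manifolds.) We say that $q$ \emph{detects} $a$
if there is $c\neq0$ with $q(a^k)=ck$ for all $k\in\Z$.

A quasimorphism $q$ is at bounded distance from its \emph{homogenization}
$\bar q(g)=\lim_k q(g^k)/k$, which is \emph{homogeneous}:
$\bar q(g^k)=k\bar q(g)$. Homogeneous quasimorphisms are invariant under
conjugation and additive on commuting elements \cite[Section~2.2]{scl}. They
are also constant on the cosets of any finite normal subgroup $F$, because
$(gf)^k\in g^kF$ for $f\in F$.

The untwisted case of the next lemma is essentially \cite[Lemma~4.15]{abo}.

\begin{lem}\label{line}
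Suppose that a twisted quasimorphism $q$ detects some element. Then $G$ has an
action on a quasi-line in which every element detected by $q$ is loxodromic,
and every $b$ with $q(\langle b\rangle)$ bounded is elliptic.
\end{lem}

\begin{proof}
Rescale so that $q(G)\supset\Z$. Form the graph with vertex set $G$ in which
$g$ is joined to $h$ whenever $|q(g^{-1}h)|\leq C+1$. The numbers
$|q(g^{-1}h)|$ and $|q(g)-q(h)|$ differ by at most $C$. So $q$ changes by at
most $2C+1$ along an edge, and vertices whose $q$-values differ by at most $1$
are adjacent. Stepping through integer values of $q$ gives
$d(g,h)\leq|q(g)-q(h)|+2$. Thus $q$ is a quasi-isometry from the graph to $\R$,
and the action by left multiplication is the required one.
\end{proof}

Let $\eta$ be a smooth 1-form on a convex subset of $\hyp^n$, and let $\gamma$
be a closed geodesic polygon in that subset with $k\geq3$ sides, possibly
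degenerate. Then $\gamma$ bounds a sum of $k-2$ geodesic triangles, so Stokes'
theorem gives
\begin{equation}\label{stokes}
\Bigl|\int_\gamma\eta\Bigr|\leq(k-2)\,\pi\,\|d\eta\|_\infty .
\end{equation}

\subsection{Signature defects}

This subsection is used only in Section~\ref{mcg}. Manifolds here are smooth,
compact and oriented, but need not be connected. The \emph{signature}
$\sigma(W)$ of a 4-manifold is the signature of the intersection form on
$H_2(W;\R)$. We use three classical facts.
\begin{enumerate}[(S1)]
\item Signature is additive under gluing along whole boundary components
(Novikov; see \cite[Section~7]{as}).
\item If $\wh W\to W$ is a $d$-fold covering of closed 4-manifolds, then
$\sigma(\wh W)=d\,\sigma(W)$. This follows from Hirzebruch's formula
$\sigma=p_1/3$ \cite{hirzebruch}.
\item For a finite group $F$, the oriented bordism group
$\Omega_3(BF)\cong H_3(F;\Z)$ is finite \cite{cf}.
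\end{enumerate}
Let $\wh N\to N$ be a $d$-fold covering of closed 3-manifolds. By (S3) for the
symmetric group, some number $m>0$ of copies of it form the boundary of a
$d$-fold covering $\wh W\to W$. Its \emph{signature defect}, or
$\rho$-invariant (compare \cite{aps}), is
\[
\rho(\wh N\to N)=\frac1m\bigl(\sigma(\wh W)-d\,\sigma(W)\bigr).
\]
Gluing multiples of two choices together and applying (S1) and (S2) shows that
this is well defined. It is additive under disjoint union, and it changes sign
when the orientation is reversed.

\section{The main lemma and first applications}\label{first}

\begin{proof}[Proof of Lemma~\ref{mainlem}]
Suppose that $Z$ is a largest action, and fix $z\in Z$. Let $t$ be loxodromic
in an action on $X$, and hence on $Z$. If $a$ fixes $t^+\in\partial Z$, then:
\begin{enumerate}[(i)]
\item $a$ fixes $t^+\in\partial X$;
\item if $a$ is loxodromic on $Z$, it is not elliptic on $X$.
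\end{enumerate}
Indeed, by (H1) the ray $(t^kz)_{k\geq0}$ is at finite Hausdorff distance from
$(at^kz)_{k\geq0}$. If $a$ is loxodromic on $Z$, it is also at finite Hausdorff
distance from $(a^kz)_{k\geq0}$ or from $(a^{-k}z)_{k\geq0}$. By \eqref{dom}
the same holds for the corresponding sequences in $X$, which proves (i) and
(ii). Both statements also hold with $t^-$ in place of $t^+$.

(A) Both $a$ and $t$ are loxodromic on $Z$. By (H3) they share a fixed point,
and this contradicts (ii).

(B) The element $a$ is non-elliptic on $Z$, so Lemma~\ref{fix} gives
$\Fix(a)=\Fix(tat^{-1})=t\Fix(a)$ in $\partial Z$. By the same lemma, the
non-empty set $\Fix(a)$ lies in $\{t^+,t^-\}$. This contradicts (i).

(C) Every $a_v$ is loxodromic on $Z$. By Lemma~\ref{fix} and connectedness, the
pair $\Fix(a_v)\subset\partial Z$ does not depend on $v$, and so it is
$G$-invariant. By (H4) some $t$ is loxodromic on the graph. By Lemma~\ref{fix}
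the invariant pair is $\{t^+,t^-\}$. Since $a_v$ fixes $v$, this contradicts
(ii).
\end{proof}

\subsection{Right-angled Artin groups and solvable groups}

\begin{thm}
Let $G$ be a non-free right-angled Artin group, or a finitely generated
solvable group whose abelianization has rank at least two. Then $G$ has no
largest hyperbolic action.
\end{thm}

\begin{proof}
There are a homomorphism $G\to\Z^2$ and elements $a\mapsto(1,0)$,
$t\mapsto(0,1)$ that generate a solvable subgroup. (In the Artin case, take two
adjacent standard generators and send the others to $0$.) The two coordinates
give actions on $\R$ by translations, and (A) applies.
\end{proof}

\subsection{Baumslag--Solitar groups}\label{bs}

An affine map $x\mapsto\lambda x+c$ of $\R$ extends to the isometry
$(x,y)\mapsto(\lambda x+c,|\lambda|y)$ of the upper half-plane. Non-trivial
translations are parabolic. The map $x\mapsto\lambda x$ is loxodromic if
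$|\lambda|\neq1$, and $0$ is its repelling point if $|\lambda|>1$ and its
attracting point if $|\lambda|<1$. A group of affine maps that contains one map
of each of these two kinds acts coboundedly on $\hyp^2$.

\begin{thm}
For non-zero integers $m,n$, the group
$BS(m,n)=\langle a,t\mid ta^mt^{-1}=a^n\rangle$ has no largest hyperbolic
action.
\end{thm}

\begin{proof}
Replacing $t$ by $t^{-1}$ if necessary, assume $|m|\leq|n|$. Represent $a$ by
$x\mapsto x+1$ and $t$ by $x\mapsto(n/m)x$.

If $|m|=|n|$, this is an isometric action on $\R$ with $a^m$ loxodromic. The
exponent sum of $t$ gives an action on $\R$ with $a^m$ elliptic and $t$
loxodromic. As $t$ normalizes $\langle a^m\rangle$, part (A) applies to $a^m$
and $t$.

If $|m|<|n|$, we get an action on $\hyp^2$ in which $a$ is parabolic and moves
$t^-=0$. In the Bass--Serre tree, let $v$ be the vertex with stabilizer
$\langle a\rangle$. The ray from $v$ to $t^+$ begins with the edge $[v,tv]$,
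whose stabilizer $\langle a^n\rangle$ does not contain $a$. So $a$ moves $t^+$
in the tree, and (B) applies.
\end{proof}

\section{Mapping class groups}\label{mcg}

Let $S$ be an oriented surface of genus $g$ with $n$ punctures, and let
$\Mod(S)$ be its orientation-preserving mapping class group. A simple closed
curve $\alpha$ is \emph{essential} if it bounds neither a disk nor a
once-punctured disk. We write $T_\alpha$ for the right Dehn twist about
$\alpha$. The surfaces in Theorem~\ref{main} are those with $3g-3+n\geq2$.

\begin{thm}\label{mcgthm}
If $3g-3+n\geq2$, then $\Mod(S)$ has no largest hyperbolic action.
\end{thm}

\begin{lem}\label{twists}
There is a homogeneous quasimorphism on $\Mod(S)$ that is positive on
$T_\alpha$ for every essential curve $\alpha$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{mcgthm} using Lemma~\ref{twists}]
The curve graph has a vertex for each isotopy class of essential curves, and an
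edge for each disjoint pair. It is connected, hyperbolic and unbounded
\cite{mm}, and it has finitely many orbits of vertices. Apply (C) with
$a_\alpha=T_\alpha$. These elements are loxodromic on a quasi-line by
Lemmas~\ref{twists} and~\ref{line}.
\end{proof}

\subsection{The homology cover}

Let $p\colon\wh S\to S$ be the connected regular cover with deck group
$\Gamma=H_1(S;\Z/2)$, and put $d=|\Gamma|$. Let $\Lambda$ be the group of all
lifts to $\wh S$ of orientation-preserving diffeomorphisms of $S$, modulo lifts
of isotopies. The cover is characteristic, so $\Lambda\to\Mod(S)$ is onto. Its
kernel consists of classes of deck transformations, so it is finite. Therefore
\emph{every homogeneous quasimorphism on $\Lambda$ descends to $\Mod(S)$}. We
will use this twice.

\subsection{Closed surfaces}

\begin{lem}\label{closed}
If $S$ is closed and has positive genus, then some homogeneous quasimorphism on
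$\Mod(S)$ takes the value $1$ on $T_\alpha$ for every non-separating curve
$\alpha$.
\end{lem}

\begin{proof}
A lift $F$ of a diffeomorphism $f$ gives a $d$-fold covering of mapping tori
$M_F\to M_f$. Define $r\colon\Lambda\to\R$ by
\[
r(F)=\rho(M_F\to M_f).
\]
Given two lifts $F$ and $F'$, the $\wh S$-bundle over a pair of pants with these
monodromies covers the corresponding $S$-bundle. The boundary of this covering
has signature defect $\pm(r(F)+r(F')-r(FF'))$. The Betti numbers of the two
bundles, and hence their signatures, are bounded in terms of $S$ alone. So $r$
is a quasimorphism.

Fix a non-separating curve $\alpha$. Its class in $\Gamma$ has order two, so the
preimage of an annulus around $\alpha$ consists of $d/2$ annuli, each a double
cover. The simultaneous twist $\tau$ in these annuli is a lift of
$T_\alpha^2$. We will show that
\begin{equation}\label{growth}
|r(\tau^k)|=\frac{kd}{2}+O(1)\qquad\text{as }k\to\infty .
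\end{equation}
The homogenization of $r$ then descends to a quasimorphism that is non-zero on
$T_\alpha$. All non-separating twists are conjugate, so rescaling finishes the
proof.

\emph{A 4-manifold bounded by $M_{\tau^k}$.} Let $D\subset\mathbb C$ be the
closed unit disk. The polynomial $P(u)=(2u^k-1)/4$ has $k$ simple zeros, all
inside $D$, and $|P|<1$ on $D$. Put
\[
U=\{(x,y,u)\in D\times D\times D: xy=P(u)\}.
\]
Identify one of the $d/2$ annuli with $S^1\times[0,1]$, in such a way that its
stabilizer in $\Gamma$ acts by $(\zeta,s)\mapsto(\pm\zeta,s)$. In
$\wh S\times D$, replace $S^1\times[0,1]\times D$ by $U$, using the attaching
maps
\[
(\zeta,0,u)\mapsto(\zeta,\bar\zeta P(u),u),\qquad
(\zeta,1,u)\mapsto(\zeta P(u),\bar\zeta,u).
\]
The stabilizer acts compatibly on $U$, through the involution
$(x,y,u)\mapsto(-x,-y,u)$. Make the same replacement for the other annuli,
equivariantly. The result is a 4-manifold $E$ on which $\Gamma$ acts, and we
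orient it by the complex orientation of $U$. For $u\in\partial D$, the fiber of
$U$ over $u$ is the annulus parametrized by $x=\zeta P(u)^s$. As $u$ goes round
$\partial D$, the value $P(u)$ winds $k$ times round $0$, so the monodromy is
$(\zeta,s)\mapsto(e^{2\pi iks}\zeta,s)$. Hence, up to orientation,
$\partial E\to\partial E/\Gamma$ is the covering
$M_{\tau^k}\to M_{T_\alpha^{2k}}$.

The group $\Gamma$ acts freely on $E$, except at the finitely many points where
$x=y=0$. Near such a point $(x,y)$ are coordinates, and the stabilizer acts by
$\pm1$. Remove a $\Gamma$-invariant family of small open balls around these
points, and call the result $\wh W$. This changes neither $H_2$ nor the
intersection form, and $\wh W\to W=\wh W/\Gamma$ is a $d$-fold covering. Each
new boundary component of $W$ is an $\R P^3$, covered by $d/2$ copies of $S^3$.
A reflection of $\R^4$ induces an orientation-reversing automorphism of this
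covering, so its signature defect is zero. Therefore
\begin{equation}\label{rsig}
|r(\tau^k)|=|\sigma(\wh W)-d\,\sigma(W)|.
\end{equation}

\emph{The two signatures.} Join the zeros of $P$ by an embedded chain of $k-1$
arcs. Over each arc, the circles $\{|x|=|y|\}$ in the fibers sweep out a
2-sphere, and $U$ deformation retracts onto the union of these spheres. They
form the standard chain in the $A_{k-1}$ Milnor fiber: each has
self-intersection $-2$, consecutive spheres meet once, and the others are
disjoint. So $H_2(U;\R)$ is negative definite of dimension $k-1$. The involution
acts trivially on it, being part of the circle action
$(x,y,u)\mapsto(e^{i\theta}x,e^{-i\theta}y,u)$.

The $d/2$ copies of $U$ are glued along $d$ solid tori to the rest of $E$. That
remainder is the product of $D$ with a surface without closed components, so it
has no second homology. By Mayer--Vietoris, the copies of $H_2(U;\R)$ span a
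negative definite subspace $V\subset H_2(\wh W;\R)$ of dimension $(k-1)d/2$ and
codimension at most $d$. Its invariant part $V^\Gamma$ has dimension $k-1$, and
has codimension at most $d$ in $H_2(\wh W;\R)^\Gamma$. The transfer identifies
$H_2(W;\R)$ with $H_2(\wh W;\R)^\Gamma$, and multiplies the intersection form by
$d$. Hence
\[
\sigma(\wh W)=-\frac{kd}2+O(1),\qquad \sigma(W)=-k+O(1).
\]
Substituting in \eqref{rsig} gives \eqref{growth}.
\end{proof}

\subsection{Arbitrary surfaces and curves}

We finish with the well-known trick of making a curve non-separating in a finite
cover; compare \cite{koberda}.

\begin{proof}[Proof of Lemma~\ref{twists}]
Let $\Sigma$ be the closed surface obtained by filling in the punctures of
$\wh S$, and let $\alpha\subset S$ be essential. We claim that no component of
$p^{-1}(\alpha)$ separates $\Sigma$.

Otherwise they all separate, since $\Gamma$ permutes them transitively. Their
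dual graph is then a finite tree, and a leaf gives a component of $\wh S$ cut
along $p^{-1}(\alpha)$ with only one boundary circle. This component covers a
subsurface $R\subset S$ whose only boundary circle is $\alpha$. The component
and its boundary have the same stabilizer in $\Gamma$, which means that the
image of $H_1(R;\Z/2)$ in $\Gamma$ is generated by $[\alpha]$. But $R$ has
positive genus or at least two punctures. So it contains a closed curve, or an
arc between two punctures, which misses $\alpha$ and is crossed exactly once by
some loop in $R$. The class of that loop is not a multiple of $[\alpha]$. This
contradiction proves the claim.

In particular $\Sigma$ has positive genus. Pull back the quasimorphism of
Lemma~\ref{closed} along the homomorphism $\Lambda\to\Mod(\Sigma)$, and let $q$
be the quasimorphism on $\Mod(S)$ to which it descends. The element
$T_\alpha^2$ lifts to a product of positive powers of the twists about the
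components of $p^{-1}(\alpha)$. These twists commute, and each has value $1$.
So $q(T_\alpha)>0$.
\end{proof}

\section{Fundamental groups of flip graph manifolds}

Let $M$ be a connected 3-manifold built from finitely many \emph{pieces}
$S_i\times S^1$, where each $S_i$ is a compact hyperbolic surface with geodesic
boundary. We assume that one or more pairs of boundary tori are glued, by linear
maps that make the two fiber directions transverse. A \emph{flip} graph manifold
is the special case in which each gluing exchanges the two circle factors.

\begin{thm}\label{graph}
The group $G=\pi_1(M)$ has no largest hyperbolic action.
\end{thm}

The universal cover of $M$ is a union of \emph{blocks} $H_v\times\R$, indexed by
the vertices of the Bass--Serre tree $T$. Here $H_v\subset\hyp^2$ is a convex
set bounded by geodesic lines at positive distance from one another. Adjacent
blocks meet in a plane. Let $a_v\in G$ be the fiber of the block $v$, which acts
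on that block by unit translation in the $\R$ factor.

\begin{lem}\label{fiber}
Each $a_v$ is detected by a quasimorphism on $G$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{graph} using Lemma~\ref{fiber}]
The tree $T$ has finite quotient, and it is unbounded because every vertex has
infinite valence. The element $a_v$ fixes $v$, and $a_{gv}=ga_vg^{-1}$. Fibers
of adjacent blocks commute, as they lie in the stabilizer $\Z^2$ of the common
plane. Apply (C), using Lemmas~\ref{fiber} and~\ref{line}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{fiber}]
\emph{The form.} Let $\theta$ be the coordinate on $S^1=\R/\Z$. On each gluing
torus, take the linear 1-form that has integral $1$ along both oriented fibers.
Seen from an adjacent piece, it is $d\theta$ plus a 1-form on a boundary circle
of the base. Extend these boundary forms to a smooth 1-form $\eta$ on each
$S_i$, and put $\omega=d\theta+\eta$ on each piece. These forms agree on the
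gluing tori. We lift them to the blocks without changing notation. By
compactness, $\|d\eta\|_\infty\leq C$ on all the $H_v$, for a single constant
$C$.

\emph{The paths.} Let $x$ be an interior point of a block. If that block is $v$,
let $E_v(x)\subset H_v$ be the projection of $x$. Otherwise let $E_v(x)$ be the
boundary line of $H_v$ that faces $x$. Call a path from $x$ to $y$
\emph{special} if it is a concatenation of one path in each block along the
geodesic of $T$ from the block of $x$ to the block of $y$, and the path in the
block $v$ projects to three consecutive segments, possibly degenerate:
\begin{itemize}
\item a segment in $E_v(x)$,
\item the shortest segment from $E_v(x)$ to $E_v(y)$,
\item a segment in $E_v(y)$.
\end{itemize}
Special paths exist, and their $G$-translates are special.

\emph{Triangles.} Let $\gamma$ be a loop made of three special paths, with
corners $x,y,z$. We claim that $|\int_\gamma\omega|\leq4\pi C$. The blocks of
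the corners span a possibly degenerate tripod in $T$. For each edge of the
tripod, $\gamma$ crosses the corresponding plane once in each direction. Join
the two crossing points by a straight arc in that plane. These arcs cut $\gamma$
into one loop $\gamma_v$ for each vertex $v$ of the tripod. Since $d\theta$ is
exact on each block,
\[
\int_\gamma\omega=\sum_v\int_{\gamma_v}\omega=\sum_v\int_{\bar\gamma_v}\eta,
\]
where $\bar\gamma_v$ is the projection of $\gamma_v$ to $H_v$. If $v$ is not the
center of the tripod, two of the sets $E_v(x),E_v(y),E_v(z)$ coincide. Then
$\bar\gamma_v$ lies in a tree, made of the two distinct sets and the shortest
segment between them, and so it contributes $0$. If $v$ is the center, then
after cancelling backtracks $\bar\gamma_v$ is a possibly degenerate geodesic
hexagon. Three of its sides lie in $E_v(x)$, $E_v(y)$ and $E_v(z)$, and the
other three are the shortest segments between these sets. The claim follows from
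\eqref{stokes}.

Now fix $x$ in the interior of the block $v$. For each $g\in G$ choose a special
path $\beta_g$ from $x$ to $gx$, and put $q(g)=\int_{\beta_g}\omega$. The claim,
applied to $\beta_g$, $g\beta_h$ and the reverse of $\beta_{gh}$, shows that $q$
is a quasimorphism. A special path from $x$ to $a_v^kx$ projects to a point of
$H_v$, so $q(a_v^k)=k$.
\end{proof}

\section{Fundamental groups of cusped hyperbolic 3-manifolds}

\begin{thm}
If $M=\hyp^3/G$ is a cusped hyperbolic 3-manifold of finite volume, orientable
or not, then $G$ has no largest hyperbolic action.
\end{thm}

\begin{proof}
Use upper half-space coordinates $(x,y,u)$, with a cusp at $\infty$, and let $P$
be the stabilizer of $\infty$. After scaling, the horoball $B=\{u>1\}$ is
disjoint from $gB$ for all $g\notin P$. Let $\epsilon\colon G\to\{\pm1\}$ be the
orientation character. The quotient $\R^2/P$ is a flat torus or Klein bottle.
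So, after an affine change of the coordinates $(x,y)$, each $g\in P$ has the
form
\[
(x,y,u)\mapsto(x+c,\ \epsilon(g)y+c',\ u),
\]
and $P$ contains the unit translations $a$ and $t$ in the $x$ and $y$
directions.

Let $\psi(u)$ be a smooth function equal to $0$ for $u\leq2$ and to $1$ for
$u\geq3$. On $B$ put $\omega_1=\psi(u)\,dx$ and $\omega_2=\psi(u)\,dy$. Extend
these forms to the translates of $B$ by the rules $g^*\omega_1=\omega_1$ and
$g^*\omega_2=\epsilon(g)\omega_2$, and by zero elsewhere. Each $d\omega_i$ is
supported in the translates of the slab $\{2\leq u\leq3\}$. Since $P$ acts
cocompactly on this slab, $d\omega_i$ is bounded.

Fix a point $o$ with $u\geq3$, and let $q_i(g)$ be the integral of $\omega_i$
along the geodesic from $o$ to $go$. By \eqref{stokes}, $q_1$ is a quasimorphism
and $q_2$ is a twisted quasimorphism. The horoball $\{u\geq3\}$ is convex, so
\[
q_1(a^kt^l)=k,\qquad q_2(a^kt^l)=l .
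\]
Lemma~\ref{line} now gives the two actions required in (A).
\end{proof}

\section{Fundamental groups of Anosov mapping tori}\label{anosov}

\begin{thm}
If $\varphi\in\mathrm{GL}(2,\Z)$ is Anosov, then
$G=\Z^2\rtimes_\varphi\langle t\rangle$ has no largest hyperbolic action.
\end{thm}

\begin{proof}
The matrix $\varphi$ has real eigenvalues with $|\lambda_1|>1>|\lambda_2|$.
Choose non-zero linear functionals $\ell_i$ on $\R^2$ with
$\ell_i\circ\varphi=\lambda_i\ell_i$, and choose $a\in\Z^2$ outside both
kernels. For $i=1,2$, represent $v\in\Z^2$ by $x\mapsto x+\ell_i(v)$, and $t$ by
$x\mapsto\lambda_ix$. As in Section~\ref{bs}, this gives two actions of $G$ on
$\hyp^2$. In both, $a$ is parabolic and moves $0$. This point is $t^-$ in the
first action and $t^+$ in the second. Since $a$ commutes with $tat^{-1}$, part
(B) applies.
\end{proof}

This completes the proof of Theorem~\ref{main}.

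\end{document}
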